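\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}\def\cZ{{\mathcal Z}}
\def\fM{{\mathfrak M}}\def\fm{{\mathfrak m}}\def\p{{\mathbf p}}
\def\d{{\,{\rm d}}}\def\ep{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[Diophantine inequalities in short intervals]{Exceptional sets for Diophantine inequalities in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a real diagonal form of large degree $k$ that takes positive values and is not a multiple of a rational form. We show that if there are at least $8k/3$ variables, then the real numbers in $[N,N+N^{1/2}]$ that lie far from all values of the form at integral points have measure $O(N^{1/2-\Delta})$, with $\Delta>0$. For intervals of length at least $N^{3/5}$, a power saving holds with $2.55k$ variables.
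\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Let $k$ be a natural number, let $0<\tau\le1$, and let $\lambda_1,\dots,\lambda_s$ be non-zero real numbers. We suppose throughout that some $\lambda_i$ is positive and that some ratio $\lambda_i/\lambda_j$ is irrational. When $s$ is large in terms of $k$, the method of Davenport and Heilbronn \cite{DH}, as reshaped by Freeman \cite{Fr}, solves the inequality
\begin{equation}\label{1.1}
|\lambda_1x_1^k+\dots+\lambda_sx_s^k-\mu|<\tau
\end{equation}
in integers for every large $\mu$. With fewer variables, one asks how often solubility can fail. Denote by $Z_{s,k}(N,M)$ the measure of the closed set of $\mu\in[N,N+M]$ for which (\ref{1.1}) has no integral solution. We shall see that for large $k$, fewer than $3k$ variables give a power saving over the trivial bound for this measure, even when $M=N^{1/2}$.

The point of departure is a theorem of Parsell and Wooley \cite[Theorem 1.1]{PW}. Suppose that the $s_0$th moment of the smooth Weyl sum of degree $k$ has a power saving on the minor arcs, and that $\sigma_0$ is a Weyl exponent for this sum. They prove that when $s\ge\max\{2k+3,17,\frac12s_0\}$ and $M\ge N^{(1-1/k)^t}$, one has
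\begin{equation}\label{1.2}
Z_{s+t,k}(N,M)\ll MN^{-\Delta-(2s-s_0)\sigma_0/k}
\end{equation}
for some $\Delta>0$. Their value of $s_0$ is $(1+o(1))k\log k$, and this leading term persists in the work of Br\"udern and Wooley \cite{BW}. Recently, Chow and Dietmann \cite{CD} proved that $G(k)\ll k$ in Waring's problem. Davidson \cite{Da} obtained the coefficient $6.873$, and a power saving for the exceptional set with half as many summands. The work of Wooley \cite{Wo26} and of Davidson and Wooley \cite{DW} lowers the coefficient to $6.1918$ for large $k$. We know of no version of these results for inequalities.

Our theorem reduces the number of variables needed for long intervals, and it reaches intervals of length $N^{3/5}$ with no further variables.

\begin{theorem}\label{T1}
Let $k$ be sufficiently large, and let $s$ and $t$ be non-negative integers. Suppose that either
$$s\ge2.55k\ \text{ and }\ \theta=\tfrac35,\qquad\text{or}\qquad s\ge\tfrac83k\ \text{ and }\ \theta=\tfrac12.$$
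Then there is a number $\Delta=\Delta(k)>0$ such that, whenever $M\ge N^{\theta(1-1/k)^t}$, one has
$$Z_{s+t,k}(N,M)\ll MN^{-\Delta}.$$
\end{theorem}

Table 1 compares this with what (\ref{1.2}) would give if the value $s_0=6.1918k$ were carried over from Waring's problem. When $M=N^{1/2}$, the hypotheses of (\ref{1.2}) demand $s+t>(2+\log2)k>2.69k$. The second case of Theorem \ref{T1} is therefore not a consequence of (\ref{1.2}) for any value of $s_0$.
$$\boxed{\begin{matrix}
M&N&N^{3/5}&N^{1/2}\\
\text{(\ref{1.2}) with $s_0=6.1918k$}&3.09\ldots&3.60\ldots&3.78\ldots\\
\text{Theorem \ref{T1}}&2.55&2.55&2.66\ldots
\end{matrix}}$$
\begin{center}Table 1: The number of variables, divided by $k$\end{center}
\smallskip

One expects $k+1$ variables to suffice, and we fall short of this. The obstacle is the weakness of the exponent $\sigma(r)$ of \S\ref{S2} for large $r$. We have not tried to optimise the saving. The proof gives $\Delta=k^{-24}$, so (\ref{1.2}) has the better exponent when $s$ is appreciably larger than $\frac12s_0$.

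The proof has two parts. In \S\S\ref{S2}--\ref{S4} we estimate moments of a Weyl sum over integers with many prime factors. The framework is due to Chow and Dietmann \cite{CD}, and has its roots in the iteration of Vaughan \cite{Va89}: one removes a factor $m$, and counts large values on the fibres of $\alpha\mapsto m^k\alpha$. From Davidson \cite{Da} we take the use of an unrestricted final factor and the shape of the moment recursion. An estimate involving two moduli at once is due to Wooley (see \cite{DW,Wo26}), and (\ref{3.2}) below should be regarded as a variant of that idea. We combine it with an efficient difference in the manner of \cite{Wo92}, and apply it to all pairs among many moduli by means of the counting method of Kleitman and Winston \cite{KW}.

The second part, in \S\S\ref{S5} and \ref{S6}, concerns the short interval. In \cite{PW}, one group of variables supplies the mean value and a second group, in diminishing ranges, pays for the shortness of the interval. Here all variables have diminishing ranges, and most of them do both jobs. If their exponential sums are large, then the frequencies in question are sparse in short intervals, and shortening costs little. If the sums are small, then the mean value estimates have room to spare, and this pays for the shortening.

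Throughout, $k$ exceeds a suitable absolute constant, $J=k^{20}$, and $e(z)=e^{2\pi iz}$. Statements involving $\ep$ hold for each small $\ep>0$, whose value may change from line to line. Implicit constants may depend on $k$, $\ep$, $s$, $t$, $\tau$, the $\lambda_i$, and exponents regarded as fixed. The constants in terms such as $O(1/k)$ and $O(\sqrt k)$ are independent of $k$.

\section{Exponential sums with powerful moduli}\label{S2}
In this section $X$ is large, $1\le r\le k^{1/4}$, the integer $m$ is a product of at most $J$ distinct primes exceeding $k$, and $q=m^k\le X^r$. Thus $q$ has $O(1)$ divisors. Put
$$\sigma(r)=\max_{j\ge2}\frac{\min\{1,j-r\}}{j(j-1)},$$
where $j$ runs over integers. This function is continuous and non-increasing. It is at least $\max\{1-\frac12r,(r+2)^{-2}\}$, and it equals $1/(r(r+1))$ when $r$ is an integer.

Call $\psi\in\Z[x]$ {\it regular} if it is congruent coefficientwise modulo $m$ to $cx^k$ or $cx^{k-1}$, with $(c,m)=1$. We often use Hensel's lemma in the following form. If $f\in\Z[x]$, $(f'(\xi),m)=1$ and $x\equiv x'\equiv\xi\pmod m$, then $f(x)-f(x')$ is $x-x'$ times an integer coprime to $m$.

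We also need Vinogradov's mean value theorem \cite{BDG,Wo19}, which states that when $2w=j(j-1)$, one has
\begin{equation}\label{2.1}
\int_{[0,1]^{j-1}}\Bigl|\sum_{1\le z\le Y}e(\alpha_1z+\dots+\alpha_{j-1}z^{j-1})\Bigr|^{2w}\d\boldsymbol\alpha\ll Y^{w+\ep}.
\end{equation}
Our first lemma adapts the argument of Heath-Brown \cite{HB} to powerful moduli.

\begin{lemma}\label{L21}
Let $\psi$ be regular, let $q_0|q$ with $q_0>X$, and suppose that $(a,q_0)=(\xi,m)=1$. Then
$$\sum_{\substack{1\le x\le X\\ x\equiv\xi\ ({\rm mod}\ m)}}e(a\psi(x)/q_0)\ll m^2X^{1-\sigma(r)+\ep}.$$
\end{lemma}

\begin{proof}
Denote the sum by $S$, and write $q_0=X^{r_0}$. The maximum defining $\sigma(r_0)$ is attained at some $j$ with $j/2\le r_0\le j$. It suffices to show for this $j$ that
\begin{equation}\label{2.2}
S\ll m^2X^{1+\ep}(X^{-1}+q_0X^{-j})^{1/(j(j-1))}.
\end{equation}
Put
$$D=q_0^{1/j},\quad Y=\lceil X/D\rceil,\quad d=\prod_{p|m}p^{\lfloor{\rm ord}_p(q_0)/j\rfloor+1},\quad q_i=q_0/(q_0,d^i).$$
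Then $X^{1/2}\le D\le X$, $m|d$, $q_0|d^j$, $d\le mD$ and $m^{-i}D^{j-i}\le q_i\le D^{j-i}$. Let $F(\boldsymbol\alpha)$ be the maximum modulus of the sum in (\ref{2.1}) over all subintervals of $[1,Y]$. Replacing $x$ by $x+dz$ and averaging over $1\le z\le Y$, we obtain
$$|S|\le Y^{-1}\sum_xF(\boldsymbol\alpha(x)).$$
Here $x$ runs over the $O(X)$ integers with $|x|\le2mX$ and $x\equiv\xi\pmod m$. Also $\alpha_i(x)=b_i\psi_i(x)/q_i$, where $(b_i,q_i)=1$ and $\psi_i=\psi^{(i)}/i!$. Both $\psi_i'(\xi)$ and $\psi_i''(\xi)$ are coprime to $m$.

If $j=2$, each value of $\alpha_1(x)$ modulo $1$ occurs $O(mX/q_1)$ times. Summing the geometric series gives $S\ll mX(q_1^{-1}+Y^{-1}\log X)\ll m^2D\log X$, and (\ref{2.2}) follows.

Now let $j\ge3$ and $2w=j(j-1)$. Divide the torus into $Y^w$ boxes with sides $Y^{-i}$ $(1\le i<j)$. By partial summation, $F$ varies by a bounded factor on each box. By completion of sums, (\ref{2.1}) holds also for $F$. H\"older's inequality therefore gives
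$$S\ll X^{1+\ep}(\Upsilon/X^2)^{1/(2w)},$$
where $\Upsilon$ counts the pairs $x,x'$ with $\boldsymbol\alpha(x)$ and $\boldsymbol\alpha(x')$ in the same box. In one box, $\alpha_{j-1}(x)$ takes $O(1+q_0X^{1-j})$ values. By Cauchy's inequality, $\Upsilon\ll(1+q_0X^{1-j})\Upsilon_0$, where $\Upsilon_0$ counts only the pairs for which these values agree.

For such a pair, $x'-x=q_{j-1}y$ with $y\ll m^jY$. Put $q^*=q_{j-2}/q_{j-1}$, so that $m^{2-j}Y\ll q^*\le mX$. For fixed $y\ne0$ one has
$$\alpha_{j-2}(x')-\alpha_{j-2}(x)=b_{j-2}yf(x)/q^*,$$
where $f\in\Z[x]$ and $f\equiv\psi_{j-2}'\pmod m$. By Hensel's lemma, this lies within $1/Y$ of an integer for $O(mX((q^*,y)/q^*+1/Y))$ values of $x$. On summing over $y$ and adding the diagonal, we find that $\Upsilon_0\ll m^{2j}X$. This proves (\ref{2.2}).
\end{proof}

When $\omega:\Z/q\Z\to\C$, write $\widehat\omega(n)=\sum_a\omega(a)e(an/q)$. Put $\Xi=m^3X^{\ep-\sigma(r)}$ when $r>1$, and $\Xi=0$ when $r=1$.

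\begin{lemma}\label{L22}
Let $\psi$ be regular and $(d,m)=1$, and let $x$ and $y$ run over the integers in $[1,X]$ coprime to $m$. Then
\begin{align}
X^{-1}\sum_x|\widehat\omega(\psi(x))|^2&\ll\|\omega\|_2^2+\Xi\|\omega\|_1^2,\label{2.3}\\
X^{-2}\sum_{x,y}|\widehat\omega(x^k-y^k)|^2&\ll\|\omega\|_2^2+\Xi^2\|\omega\|_1^2,\label{2.4}\\
dX^{-2}\sum_{\substack{x\equiv y\ ({\rm mod}\ dm)\\ x\ne y}}|\widehat\omega(x^k-y^k)|^2&\ll\|\omega\|_2^2+\Xi\|\omega\|_1^2.\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
Expand the squares in (\ref{2.3}) and (\ref{2.4}) as sums over $a$ and $a'$, and let $q_0$ be the denominator of $(a-a')/q$. Terms with $q_0>X$ are absent when $r=1$. Otherwise Lemma \ref{L21} shows that they contribute at most a constant times the last term in each estimate.

Next let $q_1|q$ with $q_1\le X$. By Hensel's lemma, each residue modulo $q_1$ is taken by $\psi(x)$ for $O(X/q_1)$ values of $x$, and by $x^k-y^k$ for $O(X^2/q_1)$ pairs. Apply Parseval's identity modulo $q_1$ on each class of $a$ modulo $q/q_1$. This shows that the terms with $q_0|q_1$ contribute $O(\|\omega\|_2^2)$. By M\"obius inversion, so do the terms with $q_0\le X$.

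In (\ref{2.5}) write $x=y+h$, where $h=dml$ and $0<|l|\le X/(dm)$. Then $x^k-y^k=h\psi(y)$ with $\psi$ regular. Apply (\ref{2.3}) to the image $\omega'$ of $\omega$ under $a\mapsto ah$, for which $\|\omega'\|_1\le\|\omega\|_1$ and $\|\omega'\|_2^2\le m(l,q)\|\omega\|_2^2$. Summation over $l$ completes the proof.
\end{proof}

\section{Large values on fibres}\label{S3}
Let $p_i$ $(i\in B)$ be at most $J$ distinct primes exceeding $k$. When $C\subseteq B$, put
$$q_C=\prod_{i\in C}p_i^k\quad\text{and}\quad\cG_C=q_C^{-1}\Z/\Z,$$
and write $\alpha_C$ for the component in $\cG_C$ of $\alpha\in\cG_B$. A {\it test function} on $\cG_C$ is a convex combination of functions of the form
\begin{equation}\label{3.1}
\alpha\mapsto\Bigl|\sum_{\substack{1\le x\le X\\ (x,q_C)=1}}c_xe(\alpha bx^k)\Bigr|^2,\quad\text{where $|c_x|\le1/X$ and $(b,q_C)=1$.}
\end{equation}
We begin with a form of the fibre estimate of Chow and Dietmann \cite{CD}.

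\begin{lemma}\label{L31}
Suppose that $1\le r\le k^{1/4}$, $q_C\le X^r$ and $1\le V\le X^{1/(20r^2)}$. Then a test function on $\cG_C$ is as large as $1/V$ at only $O(V)$ points.
\end{lemma}

\begin{proof}
By (\ref{2.3}) and duality, the sum of a test function over $n$ points is $O(1+n\Xi)$. Since $\Xi\le X^{-1/(10r^2)}$, the conclusion follows.
\end{proof}

To exploit test functions on many subgroups at once, we use the method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{L32}
Let $\Omega_1,\dots,\Omega_n$ be sets of size at most $Q$, let $V\ge1$ and $0<\delta<1$, and let $L$ be a natural number with $Q\delta^L\le1$. For each $i<j$, let a bipartite graph on $\Omega_i\times\Omega_j$ be given, having density at most $\delta$ on every rectangle whose sides both have size at least $V$. Then at most $Q^L(2nV)^n$ tuples in $\Omega_1\times\dots\times\Omega_n$ have their entries pairwise adjacent.
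\end{lemma}

\begin{proof}
Choose the entries in order, and let $A_j\subseteq\Omega_j$ be the set of vertices adjacent to all entries chosen so far. At step $i$, call a vertex of $A_i$ popular if it has more than $\delta|A_j|$ neighbours in some $A_j$ with $j>i$ and $|A_j|\ge V$. By hypothesis, there are at most $nV$ popular vertices. Any other choice shrinks every such $A_j$ by a factor $\delta$. After $L$ unpopular choices, all remaining $A_j$ have size at most $V$. The bound follows on summing over the positions of the first $L$ unpopular choices.
\end{proof}

When $0<v\le\frac12$, put $\varphi(v)=rv$, where $r\ge1$ is the solution of $rv=\sigma(r)$. When $\frac12\le v\le1$, put $\varphi(v)=v$. Then
$$\Gamma(v)=\max\{2\varphi(v/2),\ \varphi(v)+v(1-\varphi(v))\}$$
is a continuous function from $(0,1]$ to $(0,1]$.

\begin{lemma}\label{L33}
Fix $v$ and $\gamma$ with $0<v<1$ and $0<\gamma<\Gamma(v)$. There is a number $A=A(v,\gamma)$ such that the following holds when $k$ is large in terms of $v$ and $\gamma$. Suppose that $q_B\le X^{2\log k}$ and $p_i^k\le X^{3/k}$ $(i\in B)$. For each $C\subseteq B$, let $\Phi_C$ be a test function on $\cG_C$. Then the set
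$$\cA_B=\{\alpha\in\cG_B:\text{$\Phi_C(\alpha_C)\ge X^{-\gamma}$ for all $C\subseteq B$}\}$$
has $O(X^Aq_B^v)$ elements.
\end{lemma}

\begin{proof}
If $\Gamma(v)=2\varphi(v/2)$, put $r=2\varphi(v/2)/v$ and $\nu=0$, so that $rv=2\sigma(r)$. Otherwise put $r=\varphi(v)/v$ and $\nu=1-rv>0$, so that $rv=\sigma(r)$ or $r=1$. In both cases $\eta=(r+\nu)v-\gamma$ is positive. Write $V=X^{rv}$.

We may suppose that $q_B>X$. Partition $B$ into sets $C_0,\dots,C_{n+1}$ whose moduli $q_i=q_{C_i}=m_i^k$ satisfy
$$X^{\nu-3/k}\le q_0\le X^\nu,\qquad X^{r-3/k}\le q_i\le X^r\quad(1\le i\le n),\qquad q_{n+1}\le X^r.$$
When $1\le i<j\le n$, define a function on $\cG_{C_i}\times\cG_{C_j}$ by
$$\Psi_{ij}(\alpha_i,\alpha_j)=\sum_{\alpha_0\in\cG_{C_0}}\Phi_{C_0\cup C_i\cup C_j}(\alpha_0+\alpha_i+\alpha_j).$$
We claim that on any rectangle $A_i\times A_j$ with $|A_i|,|A_j|\ge V$, one has
\begin{equation}\label{3.2}
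\sum_{A_i\times A_j}\Psi_{ij}\ll X^{O(1/k)}V^{-1}|A_i||A_j|.
\end{equation}
It suffices to treat a single function (\ref{3.1}), and by dilating the rectangle we may take $b=1$. Sort $x$ into classes modulo $m_0m_im_j=X^{O(1/k)}$, apply Cauchy's inequality, and expand the square. The sum over $\alpha_0$ forces $x^k\equiv y^k\pmod{q_0}$, and hence $x\equiv y\pmod{q_0}$. Thus, if $\omega_i$ is the indicator function of $A_i$, the sum in (\ref{3.2}) is at most
$$X^{O(1/k)}q_0X^{-2}\sum_{x\equiv y\ ({\rm mod}\ q_0m_im_j)}|\widehat\omega_i(x^k-y^k)\widehat\omega_j(x^k-y^k)|,$$
where $x,y\le X$ are coprime to $m_im_j$. When $\nu=0$, the claim follows from Cauchy's inequality and (\ref{2.4}). When $\nu>0$, the terms with $x=y$ are acceptable because $q_0/X\le1/V$, and for the others we use Cauchy's inequality and (\ref{2.5}).

Join $\alpha_i$ to $\alpha_j$ when $\Psi_{ij}(\alpha_i,\alpha_j)\ge q_0^vX^{-\gamma}$. By (\ref{3.2}), Lemma \ref{L32} applies with $Q=X^r$, $\delta=X^{-\eta/2}$ and $L=\lceil2r/\eta\rceil$. If a coset of $\cG_{C_0}$ contains at least $q_0^v$ points of $\cA_B$, then its components in $\cG_{C_1},\dots,\cG_{C_n}$ are pairwise adjacent. Since $V^n\le Xq_B^v$, these cosets contain $O(X^Aq_B^v)$ points in all, where $A=r(L+1)+2$.

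When $\nu=0$ this accounts for all of $\cA_B$. Otherwise $C_0$ is non-empty, and we have
$$|\cA_B|\le q_0^v|\cA_{B\setminus C_0}|+O(X^Aq_B^v).$$
The lemma follows by induction on $|B|$.
\end{proof}

\section{Mean value estimates}\label{S4}
Let $R$ be large. For $1\le i\le J$, let $\cP_i$ be the set of primes $p$ with
$$R(1+(i-1)J^{-2})<p\le R(1+iJ^{-2}).$$
Fix a smooth probability density $\varpi$ that is positive on $(\frac1{20},1)$ and zero elsewhere. Let $y,p_1,\dots,p_J$ be independent random integers, where $p_i$ is uniform on $\cP_i$ and $y$ has probabilities proportional to $\varpi(y/R)$. When $I\subseteq\{1,\dots,J\}$, write
$$X_I=R^{|I|+1},\qquad x_I=y\prod_{i\in I}p_i,\qquad g_I(\alpha)=\E\,e(\alpha x_I^k).$$
Then $X_I/20\le x_I\le3X_I$. Since $y\le R$, the value of $x_I$ determines its factors, and so each value has probability $O(R^\ep/X_I)$.

We call the pair $(u,v)$ {\it admissible} if $u\ge0$, $u+v\ge1$ and, for all $I$, one has
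\begin{equation}\label{4.1}
\int_0^1|g_I(\alpha)|^{2uk}\d\alpha\ll R^{k^4}X_I^{k(v-1)}.
\end{equation}
The pair $(0,1)$ is admissible, and admissibility is preserved on increasing $u$ or $v$.

Our test functions come from the following peeling argument. The sets that it produces are akin to the pseudo-cubes arising from \cite{DS}. By a {\it line} in a product of sets, we mean a set obtained by varying one coordinate.

\begin{lemma}\label{L41}
Let $\cM\subseteq\prod_{i\in B}\cP_i$ be non-empty. There exist $B'\subseteq B$ and $\cM'\subseteq\cM$, with $|\cM'|\gg|\cM|$, such that $\cM'$ projects injectively to $\prod_{i\in B'}\cP_i$, and every line meeting the image does so in at least $2J$ points.
\end{lemma}

\begin{proof}
Repeatedly delete all points on a line that contains fewer than $2J$ of the remaining points. If half of $\cM$ survives, we are done. If not, then at least $|\cM|/(4J^2)$ lines in some one direction meet $\cM$. Keep one point from each of these lines, discard that coordinate, and begin again. The process stops after at most $J$ rounds.
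\end{proof}

\begin{lemma}\label{L42}
Let $(u',v')$ be admissible, let $0<v<v'\le1$, and put $u=u'+(v'-v)/\gamma$. Then $(u,v)$ is admissible in each of the following cases:

{\rm(i)} $0<\gamma<\Gamma(v)$, and $k$ is large in terms of $v$ and $\gamma$;

{\rm(ii)} $v\le10^{-8}$ and $\gamma=rv/4$, where $r=\min\{v^{-1/4},k^{1/4}\}$.
\end{lemma}

\begin{proof}
Since $\gamma\le1$, we have $u+v\ge1$, and so $\rho=2uk$ is at least $2k(1-v)$. We prove (\ref{4.1}) by induction on $|I|$, the bound being trivial when $|I|\le k^2$. Put $W=X_I^{\gamma/2}$. The set on which $|g_I|<1/W$ makes an acceptable contribution, because $(u',v')$ is admissible.

Choose $B\subseteq I$, of size $\lfloor|I|k^{-1}\log k\rfloor$ in case (i) and $\lfloor r|I|/(2k)\rfloor$ in case (ii). Write $G=g_{I\setminus B}$, $X=3X_{I\setminus B}$ and $Q=R^{k|B|}$. Since $X_I^k=QX_{I\setminus B}^k$, it suffices to show that
\begin{equation}\label{4.2}
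\int_{|g_I|\ge1/W}|g_I(\alpha)|^\rho\d\alpha\ll Q^{v-1}\int_0^1|G(\alpha)|^\rho\d\alpha.
\end{equation}

When $\p\in\prod_{i\in B}\cP_i$, let $m(\p)$ be the product of its entries. Then $g_I(\alpha)=\E_\p G(m(\p)^k\alpha)$. Suppose that $|g_I(\alpha)|\ge1/W$. By dyadic decomposition there is a number $h\ge\frac12|g_I(\alpha)|$ for which the set $\cM$ of $\p$ with $|G(m(\p)^k\alpha)|\ge h$ has density $\delta\gg|g_I(\alpha)|/(h\log R)$. Take $\cM'$ and $B'$ from Lemma \ref{L41}. Injectivity gives $\delta\ll R^{\ep-|B\setminus B'|}$, and hence
\begin{equation}\label{4.3}
|g_I(\alpha)|^\rho\ll R^\ep\delta^{\rho-1}\cdot\delta h^\rho\ll R^{\ep-(\rho-1)|B\setminus B'|}\,\E_\p1_{\cM'}(\p)|G(m(\p)^k\alpha)|^\rho.
\end{equation}

For $C\subseteq B'$, define
$$\Theta_C(\alpha;\p)=\E_{\p'}\,\chi_C(\p,\p')|G(m(\p')^k\alpha)|^2,$$
where $\chi_C(\p,\p')$ is $1$ if $\{i\in B':p_i'\ne p_i\}=C$, and is $0$ otherwise. Let $\p\in\cM'$. Changing the coordinates in $C$ one at a time, we find some $\p'\in\cM'$ with $\chi_C(\p,\p')=1$. Also, for each $i\in B'$, a proportion at most $1/(2J)$ of the $\p'\in\cM'$ have $p_i'=p_i$. So at least half of them have $\chi_{B'}(\p,\p')=1$. Consequently
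\begin{equation}\label{4.4}
\Theta_C(\alpha;\p)\gg R^{-|B|}W^{-2}\quad(C\subseteq B'),\qquad\Theta_{B'}(\alpha;\p)\gg R^{-\ep}W^{-2}.
\end{equation}

Now fix $\p$ and $B'$, and let $\cE$ be the set of all $\alpha$ satisfying (\ref{4.4}). If $\chi_C(\p,\p')=1$, then $m(\p')^k$ is divisible by $q_{B'\setminus C}$, while both $m(\p')$ and $x_{I\setminus B}$ are coprime to $q_C$. So for each fixed $\alpha$, the function $\beta\mapsto R^{-\ep}\Theta_C(\alpha+\beta;\p)$ on $\cG_{B'}$ depends only on $\beta_C$, and is a test function on $\cG_C$. It follows that every coset of $\cG_{B'}$ contains $O(Vq_{B'}^{v_0})$ points of $\cE$, for the following values of $V$ and $v_0$.

In case (i), fix $v_0<v$ close to $v$, and fix $\gamma_0$ with $\gamma<\gamma_0<\Gamma(v_0)$. For large $k$ we have $R^{|B|+\ep}W^2\le X^{\gamma_0-\ep}$, so Lemma \ref{L33} permits $V=X^{A(v_0,\gamma_0)}$. Here $Q\ge X^{(\log k)/2}$.

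In case (ii), we have $q_B\le X^r$ and $R^\ep W^2\le X^{rv/2}\le X^{1/(20r^2)}$. So Lemma \ref{L31} permits $v_0=0$ and $V=R^\ep X_I^{rv/4}$. Here $Q\ge X_I^{r/3}$.

In both cases $R^\ep VQ^{v_0}\le Q^v$ and $\rho-1\ge k(1-v_0)$. The function $G(m(\p)^k\alpha)$ is constant on cosets of $\cG_{B'}$, and therefore
$$\int_{\cE\cap[0,1]}|G(m(\p)^k\alpha)|^\rho\d\alpha\ll VQ^{v_0-1}R^{k(1-v_0)|B\setminus B'|}\int_0^1|G(\alpha)|^\rho\d\alpha.$$
On integrating (\ref{4.3}) and summing over the $O(1)$ choices for $B'$, we obtain (\ref{4.2}).
\end{proof}

Define
$$u(v)=\int_v^1\frac{\d w}{\Gamma(w)}\quad\text{and}\quad v_j=\frac2{j^2(j+1)}\quad(j\ge4).$$

\begin{lemma}\label{L43}
One has
$$u(\tfrac1{10})<1.3525,\quad u(\tfrac1{30})<1.7131,\quad u(v_j)<2.5444-3/j,\quad u(0)\le2.5444.$$
If $v\in(0,1)$ and $u>u(v)$ are fixed, then $(u,v)$ is admissible for all large $k$. So is the pair $(2.5445,k^{-10})$.
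\end{lemma}

\begin{proof}
The definition of $\varphi$ shows that for every $j\ge2$ one has
$$\varphi(v)\ge\min\Bigl\{\frac{jv}{1+j(j-1)v},\frac1{j(j-1)}\Bigr\}.$$
This gives the lower bounds in Table 2. The first four come from the second term in the definition of $\Gamma$, and the last two from the first term.
$$\boxed{\begin{matrix}
\text{range of $v$}&\text{lower bound for $\Gamma(v)$}&\text{upper bound for $\int\d v/\Gamma(v)$}\\
{[1/2,1]}&2v-v^2&0.54931\\
{[1/10,1/2]}&3v/(1+2v)&0.80315\\
{[1/12,1/10]}&(1+5v)/6&0.06860\\
{[1/30,1/12]}&(4v+3v^2)/(1+6v)&0.29196\\
{[1/34,1/30]}&4v/(1+6v)&0.03718\\
{[1/40,1/34]}&1/10&0.04412
\end{matrix}}$$
\begin{center}Table 2: The function $\Gamma$ on $[1/40,1]$\end{center}
\smallskip
The first two inequalities follow, and also $u(v_4)=u(\frac1{40})<1.7944$. When $j\ge5$ and $v_j\le v\le v_{j-1}$, we have
$$\Gamma(v)\ge2\varphi(v/2)\ge\max\Bigl\{\frac{2jv}{2+j(j-1)v},\frac2{j(j+1)}\Bigr\}.$$
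The two expressions agree at $v=2/(j(j^2+1))$. Integration gives
$$u(v_j)-u(v_{j-1})\le\frac1j\log\frac{j^2+1}{(j-1)^2}+\frac1{j(j-1)}\le\frac3{j(j-1)},$$
and the other two inequalities follow on summing.

The admissibility of $(u,v)$ comes from repeated use of Lemma \ref{L42}(i), starting at $(0,1)$ and following a fine partition of $[v,1]$. For the last pair, proceed in this way to a small fixed $v$. Then use Lemma \ref{L42}(ii) to halve the second entry until it is at most $k^{-10}$. Each step adds $4/r$ to the first entry. The total added is $O(v^{1/4}+k^{-1/4}\log k)$, with an absolute constant, and this is as small as we please.
\end{proof}

\section{Covering the sets of large values}\label{S5}
From now on we write $g(\alpha)=g(\alpha;X)$ for $g_I(\alpha)$ with $I=\{1,\dots,J\}$ and $X=R^{J+1}$. We first locate its very large values.

\begin{lemma}\label{L51}
Suppose that $|g(\alpha)|\ge1/W$, where $W^2\le X^{1/k^4}$. Then there are coprime integers $a$ and $q$ with $1\le q\ll X^\ep W^{2k}$ and $\alpha-a/q\ll X^{\ep-k}W^2$.
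\end{lemma}

\begin{proof}
Let $m$ be the product of the first $k^{18}$ of the primes $p_i$. Put $V=R^{k^{18}}$ and $Y=X/V$, so that $X^{1/(2k^2)}\le V\le X^{1/k^2}$. By Cauchy's inequality in the remaining factor,
\begin{equation}\label{5.1}
W^{-2}\ll X^\ep V^{-2}\sum_{\substack{V<m,m'\le3V\\ m\ne m'}}|f(\alpha h)|,\quad\text{where}\quad f(\beta)=\frac1Y\sum_{Y/20\le l\le3Y}e(\beta l^k)
\end{equation}
and $h=m^k-m'^k$. The terms with $m=m'$ are negligible.

When $|\beta-a/q|\le q^{-2}$ and $(a,q)=1$, one has
$$f(\beta)\ll Y^\ep(q^{-1}+Y^{-1}+qY^{-k})^{1/(k(k-1))}$$
by \cite[Theorem 5]{Bou}. Apply this and Dirichlet's theorem to the largest term in (\ref{5.1}). We find that $\alpha=a/q+\beta$, where $(a,q)=1$, $q\ll X^{2/k}$ and $\beta\ll X^{2/k-k}$. Then \cite[Theorems 4.1 and 4.2]{VaHL} show that for every $h$ in (\ref{5.1}),
$$f(\alpha h)\ll((q,h)/q)^{1/k}(1+Y^k|\beta h|)^{-1}+X^{-1/2}.$$
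The mean of $(1+Y^k|\beta h|)^{-1}$ is $O(X^\ep(1+X^k|\beta|)^{-1})$, which gives the bound for $\beta$.

For fixed $m$ and $d\le(3V)^k$, the integers $m'$ with $d|h$ lie in $O(d^\ep)$ classes modulo $\prod_{p^e\|d}p^{\lceil e/k\rceil}$. This is seen on removing from $m$ and $m'$ their common power of each $p$. There are therefore $O(X^\ep V^2d^{-1/k})$ pairs with $d|h$. Hence the mean of $(q,h)^{1/k}$ is $O(X^\ep)$, which gives the bound for $q$.
\end{proof}

When $0<\gamma<1$, let $\cL(\gamma)=\cL(\gamma;X)$ be the set of $\alpha\in\R$ with $|g(\alpha)|^2\ge X^{-\gamma}$, and put $\cL(1)=\R$. The level $\gamma$ is always fixed as $X\to\infty$. When $\cE\subseteq\R$, let $\cN(\cE;Y,Y')$ be the least $n$ such that the part of $\cE$ in any interval of length $1/Y$ can be covered by $n$ intervals of length $1/Y'$. Note that
$$\cN(\cE;Y,Y'')\le\cN(\cE;Y,Y')\,\cN(\cE;Y',Y'').$$
Define $\Lambda(\gamma)$ to be the least of the numbers
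\begin{equation}\label{5.2}
1.353\gamma+\tfrac1{10},\quad1.714\gamma+\tfrac1{30},\quad(2.545-3/j)\gamma+v_j\ \ (4\le j\le2000),\quad2.545\gamma.
\end{equation}

\begin{lemma}\label{L52}
When $0<\gamma\le1$, one has $\cN(\cL(\gamma);1,X^k)\ll X^{k\Lambda(\gamma)+\ep}$.
\end{lemma}

\begin{proof}
This is trivial for $\gamma=1$. The polynomial $g$ has degree $O(X^k)$. By the Marcinkiewicz--Zygmund inequality, when $\rho\ge1$ the sum of $|g|^\rho$ over $X^{-k}$-separated points of $[0,1]$ is $O(X^k\int_0^1|g|^\rho)$. An admissible pair $(u,v)$ with $u\ge1$ therefore gives the bound $O(R^{k^4}X^{k(u\gamma+v)})$.

Since $R^{k^4}\le X^{1/k^{16}}$ and $u(v)$ is continuous, Lemma \ref{L43} yields every entry of (\ref{5.2}) except the last. It yields the last also when $\gamma\ge k^{-4}$. For smaller $\gamma$, Lemma \ref{L51} gives the stronger bound $O(X^{(2k+1)\gamma+\ep})$.
\end{proof}

The real analogue of Lemma \ref{L31} is as follows.

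\begin{lemma}\label{L53}
Let $1\le r\le1000$ and $0<\gamma\le1$. If $r=1$ or $\gamma<\sigma(r)$, then
$$\cN(\cL(\gamma);X^{k-r},X^k)\ll X^{\gamma+\ep}.$$
If $1\le r\le2$, then the left hand side is $O(X^{\max\{\gamma,3\gamma+r-2\}+\ep})$ for every $\gamma$.
\end{lemma}

\begin{proof}
The case $\gamma=1$ is trivial. Let $S(\beta)$ be the sum of $e(\beta x^k)$ over $X/20\le x\le3X$, and write $T=X^k|\beta|$. The first and second derivative tests \cite[Theorems 2.1 and 2.2]{GK} give $S(\beta)\ll X/(1+T)$ when $T/X$ is below a small constant, and $S(\beta)\ll T^{1/2}$ otherwise. Heath-Brown \cite[Theorem 1]{HB} shows that a sum of length $X$, whose phase has $j$th derivative of order $\lambda$ with $j\ge3$, is
$$\ll X^{1+\ep}(\lambda+X^{-1}+X^{-2}\lambda^{-2/j})^{1/(j(j-1))}.$$
Here $\lambda=TX^{-j}$, and the last term may be omitted when $T\ge X^{j/2}$. Choosing $j$ as in the proof of Lemma \ref{L21}, we find that
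$$S(\beta)\ll X/(1+T)+X^{1-\sigma(r)+\ep}\quad(T\le X^r).$$

Take $X^{-k}$-separated points $\alpha_1,\dots,\alpha_n$ of $\cL(\gamma)$ in an interval of length $X^{r-k}$. By Cauchy's inequality,
$$n^2X^{-\gamma}\le\Bigl(\sum_i|g(\alpha_i)|\Bigr)^2\ll X^{\ep-1}\sum_{i,j}|S(\alpha_i-\alpha_j)|\ll X^\ep(n+n^2X^{-\sigma(r)}).$$
When $r=1$, we first cut the interval into $O(1)$ pieces on which the first derivative test applies, and the last term is absent. This proves the first assertion. For the second, cut the interval into pieces of length $X^{r'-k}$. Take $r'=\min\{r,2-2\gamma-\ep\}$ if $\gamma<\frac12$, and $r'=1$ otherwise.
\end{proof}

We now link these estimates along a sequence of diminishing ranges. Let $P$ be large, and put
$$X(z)=P^{(1-1/k)^z}\quad\text{and}\quad\ell=\lfloor\sqrt k\rfloor.$$
We say that $\cE$ has {\it level $\gamma$ at $z$} if $\lambda_i\cE\subseteq\cL(\gamma;X(z))$ for some $i$. When $z<z'$, write
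$$\cN[z,z']=\cN(\cE;X(z')^k,X(z)^k).$$
If $[z,z']$ is covered by finitely many intervals, then $\cN[z,z']$ is at most the product of the corresponding quantities. Moreover $X(z+r)^k\ge X(z)^{k-r}$ for $r\ge1$. So when $\cE$ has level $\gamma$ at $z$, Lemma \ref{L53} bounds $\cN[z,z+r]$.

\begin{lemma}\label{L54}
Let $n\in\{3,4,5,6\}$, and suppose that $\cE$ has level $\gamma_i$ at $z+i/n$ for $0\le i<n\ell$. Let $\gamma^*$ be the least of the $\gamma_i$, and $\overline\gamma$ their mean. Then $\cN[z+2,z+\ell]\ll X(z)^{\ell\kappa+\ep}$ for some $\kappa$ with
\begin{equation}\label{5.3}
0\le\kappa\le\overline\gamma\quad\text{and}\quad\Lambda(\gamma^*)+0.88\kappa\le2.547\overline\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Put $c=2.546$. Let $r\in[1,\frac53]$ be a multiple of $1/n$. As $i$ runs over one class modulo $nr$, the intervals $[z+i/n,z+i/n+r]$ cover $[z+2,z+\ell]$. Apply Lemma \ref{L53} and choose the best class. We obtain the asserted bound with $\kappa$ equal to the mean of $f(\gamma_i)$, where $f(\gamma)=\gamma$ if $r=1$, and otherwise
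$$f(\gamma)=r^{-1}\max\{\gamma,3\gamma+r-2\}.$$
In particular $\kappa=\overline\gamma$ is always available, so it is enough to secure the second condition in (\ref{5.3}).

When $\gamma^*\ge0.14$, choose $r$ as in Table 3. This is possible for each $n$.
$$\boxed{\begin{matrix}
\text{range of $\gamma^*$}&r&\text{upper bound for $f(\gamma^*)$}\\
{[1/3,1]}&1&\gamma^*\\
{[0.19,1/3]}&[4/3,3/2]&\max\{3\gamma^*/4,\ 2\gamma^*-1/3\}\\
{[0.14,0.19]}&[3/2,5/3]&\max\{2\gamma^*/3,\ (9\gamma^*-1)/5\}
\end{matrix}}$$
\begin{center}Table 3: Step lengths for Lemma \ref{L54}\end{center}
\smallskip
In each row one has $\Lambda(\gamma^*)+0.88f(\gamma^*)\le c\gamma^*$. This is checked at the endpoints, using the second entry of (\ref{5.2}) for the term $2\gamma^*/3$, and the first entry for all other terms. Since $f$ has slope at most $\frac94$, the function $c\gamma-0.88f(\gamma)$ is increasing. Hence $\Lambda(\gamma^*)+0.88f(\gamma_i)\le c\gamma_i$ for every $i$, and we may average.

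Suppose now that $\gamma^*<0.14$. Each class of $i$ modulo $n$ gives $\ell$ positions at unit spacing. Start at the first of them. From a position of level $\gamma$, advance by $r$, where $r$ is the largest integer in $[2,1000]$ with $\gamma<1/(r(r+1))$, or $r=1$ if there is none. By Lemma \ref{L53}, this step costs a factor $O(X(z)^{\gamma+\ep})$. We claim that
\begin{equation}\label{5.4}
r\Lambda(\gamma^*)-c(r-1)\gamma^*\le(c-0.88)\gamma.
\end{equation}
If $r=1$, then $\gamma\ge\frac16$, and the second entry of (\ref{5.2}) gives $\Lambda(\gamma^*)<0.274$, which suffices. If $r=1000$, the last entry bounds the left hand side by $(c-1)\gamma^*$. In the remaining cases $\gamma\ge1/((r+1)(r+2))$, and the entry with $j=2r$ bounds it by
$$(c-\tfrac32)\gamma^*+\frac1{2r(2r+1)}\le(c-\tfrac32)\gamma+\tfrac35\gamma.$$
This confirms (\ref{5.4}).

The $r-1$ positions that a step passes over have level at least $\gamma^*$, and the last step overshoots by fewer than $1000$ positions. Let $\Sigma$ be the sum of the levels at the positions used, and $\Sigma'$ the sum of all $\ell$ levels in the class. Summing (\ref{5.4}) over the steps gives
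$$\ell\Lambda(\gamma^*)+0.88\Sigma\le c\Sigma'+1000c\gamma^*.$$
Some class has $\Sigma'\le\ell\overline\gamma$. As $\ell$ is large, the lemma follows.
\end{proof}

\section{The exceptional set}\label{S6}
We now prove Theorem \ref{T1}. By subdividing the interval, we may suppose that $M\le N$. Relabel the $s+t$ variables so that $\lambda_1>0$ and $\lambda_1/\lambda_2$ is irrational. Put
$$X_1=4(N/\lambda_1)^{1/k}\quad\text{and}\quad P=(N/\log N)^{1/k}.$$
Each other variable will be given a position $z\ge0$ and the size $X_i=X(z)$.

For $1\le\zeta<2$, put $n(\zeta)=\lfloor3\zeta\rfloor+1$ if $\theta=\frac35$, and $n(\zeta)=\lfloor4\zeta\rfloor-1$ if $\theta=\frac12$. Then define
$$w(\zeta)=\min\Bigl\{\frac{n(\zeta)}{2.548},\ \frac{n(\zeta)-\zeta}{1.668}\Bigr\},$$
and note that $w(\zeta)>1$. Set $\zeta_1=1$ and $\zeta_{b+1}=\min\{2,\zeta_b+w(\zeta_b)\ell/k\}$, stopping at the first index $b_0$ with $\zeta_{b_0+1}=2$. Write $n_b=n(\zeta_b)$ and $z_b=(b_0-b)\ell$.

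For $1\le b\le b_0$, the $b$th {\it block} consists of $n_b\ell$ variables at the positions $z_b+i/n_b$ $(0\le i<n_b\ell)$. We place $x_2$ in one of the blocks. The block variables and $x_1$ are called {\it principal}. To each block we attach four further variables, two at $z_b$ and two at $z_b+1$. All remaining variables go to the consecutive positions $b_0\ell,b_0\ell+1,\dots,z^*-1$.

Apart from errors $O(\sqrt k)$, the length $b_0\ell$ is $k\int_1^2\d\zeta/w(\zeta)$, and the number of variables outside the last group is $k\int_1^2n(\zeta)\d\zeta/w(\zeta)$. When $\theta=\frac35$, we have $w=n/2.548$, and the two integrals are $0.523\ldots$ and $2.548$. When $\theta=\frac12$, the four quarters of $[1,2]$ contribute to the first integral the amounts
$$0.2230\ldots,\quad0.1610\ldots,\quad0.1274\ldots,\quad0.1061\ldots.$$
The two integrals are then $0.617\ldots$ and $2.587\ldots$, so at least $0.078k+t$ variables remain for the last group. In both cases there are enough variables, and $z^*\ge k\log(1/\theta)+t$. Therefore
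\begin{equation}\label{6.1}
X(z^*)^k\le M.
\end{equation}
There are more than $2.5k$ principal variables, and each has $X_i\ge P^{1/2}$.

Write
$$g_i(\alpha)=g(\lambda_i\alpha;X_i),\quad F(\alpha)=\prod_{i=1}^{s+t}g_i(\alpha),\quad K(\alpha)=\Bigl(\frac{\sin\pi\tau\alpha}{\pi\alpha}\Bigr)^2,\quad U=N^{1/k^{22}}.$$
Let $\fM$ be the set of $\alpha\in\R$ such that, for every principal $i$, there are coprime $a_i$ and $q_i$ with
$$1\le q_i\le U\quad\text{and}\quad|\lambda_i\alpha-a_i/q_i|\le UX_i^{-k}.$$
Put $\fm=\R\setminus\fM$.

\begin{lemma}\label{L61}
Uniformly for $N\le\mu\le2N$, one has
$${\rm Re}\int_\fM F(\alpha)e(-\alpha\mu)K(\alpha)\d\alpha\gg N^{-1}.$$
\end{lemma}

\begin{proof}
Let $X$ be the size of a principal variable, so that the associated $R$ exceeds $U^{10}$. Suppose that $(a,q)=1$, $q\le U$ and $|\beta|\le UX^{-k}$. The product $d=p_1\cdots p_J$ is coprime to $q$. Summing over $y$ in classes modulo $q$, we obtain
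\begin{equation}\label{6.2}
g(a/q+\beta)=\frac1q\sum_{x=1}^qe(ax^k/q)\cdot\E_d\int_0^1\varpi(\xi)e(\beta(dR\xi)^k)\d\xi+O(U^{-8}).
\end{equation}
By \cite[Theorem 4.2]{VaHL} and partial integration, this is $O(q^{-1/k}(1+X^k|\beta|)^{-3})$.

Divide $\fM$ into pieces according to the value of $a_1/q_1$. Distinct fractions with denominators at most $U$ differ by at least $U^{-2}$, while $UX_i^{-k}\le N^{-1/3}$. So for each principal $i$, the piece and the fraction $a_i/q_i$ determine one another. It follows that
$$\sum_{\text{pieces}}(1+|a_1/q_1|)^{-3/2}(\min_iq_i)^{-9/4}\ll1.$$
The contribution of a piece to the integral is
$$\ll N^{-1}(1+|a_1/q_1|)^{-2}(q_1q_2)^{-1/k}(\min_iq_i)^{-9/4}.$$
Hence the pieces with $q_1q_2>A$ or $|a_1/q_1|>A$ contribute $O(A^{-1/k}N^{-1})$. On every piece, $\lambda_2a_1/q_1-\lambda_1a_2/q_2\ll N^{-1/3}$. Since $\lambda_1/\lambda_2$ is irrational, for fixed $A$ and large $N$ the only other piece is the one with $a_1=0$. All pieces except this one thus contribute $o(N^{-1})$.

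The remaining piece is the interval $|\lambda_1\alpha|\le UX_1^{-k}$. On it we have $g_i(\alpha)=1+O(P^k|\alpha|)$ for $i\ge2$, and $K(\alpha)=\tau^2+O(|\alpha|)$. By (\ref{6.2}) and Fourier inversion, its contribution is $\tau^2D(\mu)+o(N^{-1})$. Here $D$ is the density of $\lambda_1(dR\xi)^k$, where $\xi$ has density $\varpi$, and $d$ and $R$ belong to the size $X_1$. For every $d$, the value of $\xi$ corresponding to $\mu$ lies in $[\frac1{12},\frac12]$. Thus $D(\mu)\gg N^{-1}$, as required.
\end{proof}

We turn to the minor arcs. Take $1/\ep$ to be an integer. Given $\alpha\in\fm$, let $\gamma_i$ be the least positive multiple of $\ep$ for which $\lambda_i\alpha\in\cL(\gamma_i;X_i)$. This partitions $\fm$ into $O(1)$ sets $\cE$, on each of which the $\gamma_i$ are constant. Put $W_i=X_i^{\gamma_i/2}$, so that $|g_i(\alpha)|\le N^\ep/W_i$ on $\cE$.

\begin{lemma}\label{L62}
Let $\cE$ be one of these sets, and write $T=\cN(\cE;1,P^k)$ and $T'=\cN(\cE;M,P^k)$. Then
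$$TT'\ll N^{-2/k^{24}}\prod_{i=1}^{s+t}W_i^2.$$
\end{lemma}

\begin{proof}
Let $\gamma_b^*$, $\overline\gamma_b$ and $\kappa_b$ be the numbers that Lemma \ref{L54} associates with the $b$th block. Let $V_b$ be the product of $W_i$ over the four attached variables. Apply Lemma \ref{L53} with $r=1$ to the variable of smaller level in each attached pair. Together with Lemma \ref{L54}, this gives $\cN[z_b,z_b+\ell]\ll N^\ep C_b$, where $C_b=V_bX(z_b)^{\ell\kappa_b}$.

Let $V_0$ be the product of $W_i$ over the last group of variables. By (\ref{6.1}) and Lemma \ref{L53} with $r=1$, we have
$$T'\ll N^\ep V_0^2C_1\cdots C_{b_0}.$$
Next, apply Lemma \ref{L52} to the variable of least level in the $b$th block. For each $b$, this gives
$$T\ll N^\ep X(z_b)^{k\Lambda(\gamma_b^*)}C_b\cdots C_{b_0}.$$
Take the geometric mean of these bounds with the weights $\zeta_{b+1}-\zeta_b$, whose sum is $1$. Writing $w_b=w(\zeta_b)$, we obtain
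\begin{equation}\label{6.3}
TT'\ll N^\ep V_0^2\prod_{b=1}^{b_0}V_b^2X(z_b)^{\ell(w_b\Lambda(\gamma_b^*)+\zeta_{b+1}\kappa_b)}.
\end{equation}

The two conditions in (\ref{5.3}) show that
$$w_b\Lambda(\gamma_b^*)+\zeta_{b+1}\kappa_b\le\max\{2.547w_b,\ \zeta_{b+1}+1.667w_b\}\,\overline\gamma_b.$$
By the definition of $w$, the maximum is at most $n_b-10^{-3}+O(k^{-1/2})\le(1-10^{-4})n_b$. On the other hand, the product of $W_i^2$ over the $b$th block is at least $X(z_b+\ell)^{n_b\ell\overline\gamma_b}$, and $X(z_b+\ell)\ge X(z_b)^{1-\ell/k}$. It therefore follows from (\ref{6.3}) that
$$TT'\prod_{i=1}^{s+t}W_i^{-2}\ll N^\ep\prod_{i\ \rm principal}W_i^{-10^{-5}}.$$
Since $\cE\subseteq\fm$, Lemma \ref{L51} shows that $W_i\ge U^{1/(3k)}$ for some principal $i$. As $k$ is large, the lemma follows.
\end{proof}

Let $\cZ$ be the set of $\mu\in[N,N+M]$ for which the inequality in $s+t$ variables has no integral solution. Write $Z$ for its measure, and put
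$$H(\alpha)=\int_\cZ e(-\alpha\mu)\d\mu.$$
The Fourier transform of $K$ is $\max\{0,\tau-|x|\}$. So the integral of $F(\alpha)e(-\alpha\mu)K(\alpha)$ over $\R$ vanishes for each $\mu\in\cZ$. As in \cite{PW}, we integrate this relation over $\cZ$. Lemma \ref{L61} then gives
\begin{equation}\label{6.4}
ZN^{-1}\ll\int_\fm|F(\alpha)H(\alpha)|K(\alpha)\d\alpha.
\end{equation}

Put $H_0(\alpha)=e(N\alpha)H(\alpha)$. By Plancherel's theorem, $\|H_0\|_2^2=Z$ and $\|H_0'\|_2^2\ll M^2Z$. Divide $\R$ into intervals of length $1/M$. By the Sobolev--Gallagher inequality, the maxima of $|H|^2$ on these intervals have sum $O(MZ)$. For each set $\cE$ we thus have
$$\int_\cE|H(\alpha)|^2\d\alpha\ll T'P^{-k}MZ\quad\text{and}\quad\int_\cE K(\alpha)^2\d\alpha\ll TP^{-k}.$$
Schwarz's inequality and Lemma \ref{L62} now yield
$$\int_\cE|F(\alpha)H(\alpha)|K(\alpha)\d\alpha\ll N^{\ep-1}(TT'MZ)^{1/2}\prod_{i=1}^{s+t}W_i^{-1}\ll N^{\ep-1-1/k^{24}}(MZ)^{1/2}.$$
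Summing over the sets $\cE$ and substituting into (\ref{6.4}), we conclude that $Z\ll MN^{-1/k^{24}}$. This proves Theorem \ref{T1}.

\end{document}
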